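\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\fl}[1]{\langle #1 \rangle}

\title{Torsion and torsion-free complements of $F_{k,1}$ \\
       in the Thompson-Higman groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Birget proved that the Thompson-Higman group $G_{k,1}$ factors uniquely as
$S \cdot F_{k,1}$, where $S$ is the locally finite group of length preserving
elements. He asked which other subgroups $S$, torsion or not, have this
property. We determine all the torsion ones. They are diagonal limits of
finite symmetric groups, their isomorphism types correspond to the infinite
Steinitz numbers coprime to $k-1$, and each type splits into continuum many
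conjugacy classes. Every other such $S$ contains a free group of rank two.

We then show that the second case occurs: for every $k \geq 2$ there is a
unique factorization $G_{k,1} = S \cdot F_{k,1}$ with $S$ torsion-free.
In particular, Thompson's group $V$ is the product of two torsion-free
subgroups. Both results have versions for $T_{k,1}$.
\end{abstract}


\section{Introduction}

Fix $k \geq 2$, and write $F \subset T \subset G$ for the Thompson-Higman
groups $F_{k,1} \subset T_{k,1} \subset G_{k,1}$ \cite{Hig,CFP}; for $k=2$
the group $G$ is Thompson's group $V$. A subgroup $S$ is a {\em complement}
of $F$ in $G$ iff each element of $G$ can be written in exactly one way as
$sf$ with $s \in S$, $f \in F$. Complements in $T$ are defined likewise.

The main theorem of Birget \cite{Bi} says that the group ${\it lp}G_{k,1}$
of length preserving elements is a complement. He extended it to a countable
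family of locally finite complements $\bigcup_n {\mathfrak S}_{PA^n}$,
indexed by the finite maximal prefix codes $P$. At the end of Section 4 of
\cite{Bi} he asked for all the torsion, non-torsion, and torsion-free
complements. We know of no later work that classifies any of these, or that
exhibits a complement in $G$ with an element of infinite order.

Our first result settles the torsion case. A {\em Steinitz number} is a formal
product $\xi = \prod p^{e_p}$ over the primes, with $0 \leq e_p \leq \infty$;
it is {\em infinite} iff it is not an integer. If $\xi$ is the least common
multiple of $n_0 \,|\, n_1 \,|\, \ldots$, let ${\mathfrak S}_{\xi}$ be the
direct limit of the symmetric groups of degrees $n_j$, each embedded in the
next by acting in the same way on $n_{j+1}/n_j$ copies of its domain. Kroshko
and Sushchansky \cite{KS} proved that two such limits are isomorphic iff their
Steinitz numbers are equal.

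\begin{thm} \label{mainA}
(1) Every complement of $F$ in $G$ either contains a free group of rank two,
or is one of the locally finite groups $S_{\mathcal T}$ of Definition
\ref{tower}. All the groups $S_{\mathcal T}$ are complements.

\noindent (2) Up to isomorphism, the torsion complements are exactly the groups
${\mathfrak S}_{\xi}$ with $\xi$ infinite and coprime to $k-1$. Each of these
is represented by $2^{\aleph_0}$ conjugacy classes of complements.

\noindent (3) Every subgroup of $G$ that strictly contains a torsion complement
contains a free group of rank two.
\end{thm}

Birget's complements have $\xi = |P| \, k^{\infty}$. Our second result shows
that a complement need not resemble these groups at all.

\begin{thm} \label{mainB}
For every $k \geq 2$, $F$ has a torsion-free complement in $G$, and in $T$.
\end{thm}

So $G$, which contains every finite group, is the product of two torsion-free
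subgroups. The difficulty lies with $G$. In $T_{2,1}$ one can already obtain
non-torsion complements from the piecewise projective model \cite{CFP} and
B.~H.\ Neumann's subgroups of the modular group \cite{Neu}, which act simply
transitively on ${\mathbb Q} \cup \{\infty\}$.

For Theorem \ref{mainA} we use, besides \cite{KS}, a theorem of Hurtado and
Militon \cite{HM}: {\em a finitely generated subgroup of $G$ either has a
finite orbit on the Cantor set or contains a free group of rank two.}
Our torsion complements are built by extracting roots in $T$, an idea that
Bleak, Kassabov and Matucci \cite{BKM} used to embed ${\mathbb Q}/{\mathbb Z}$
in $T_{2,1}$. The group in Theorem \ref{mainB} is a variant of the rearrangement
groups of Belk and Forrest \cite{BF}; see Tarocchi \cite{Tar} for tree-shaped
examples. The rigidity property that we need is an analogue of the triviality
of diagram groups \cite{GS}. We obtain it by adding longer and longer relations,
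as in small cancellation constructions. The only outside result used there is
Newman's lemma \cite{New}: a terminating, locally confluent rewriting relation
has unique normal forms.

\bigskip

\noindent {\bf Definition of the Thompson-Higman groups}

Let $A = \{0, \ldots, k-1\}$, and give the Cantor set $X = A^{\omega}$ the
dictionary order. For a finite word $p$, the set $pX$ is a {\em cone}, of
{\em depth} $|p|$. An {\em interval} is a non-empty convex set which is a
finite union of cones. The number of these cones modulo $k-1$ (taking them
disjoint) is the {\em weight} ${\rm wt}(I)$ of the interval $I$.
A {\em prefix map} is a bijection between finite unions of cones that is given
by finitely many substitutions $px \mapsto qx$. By subdividing cones one sees
that there is an increasing prefix map between two intervals iff they have the
same weight.

The group $G$ consists of all prefix maps $X \to X$, acting on the left. The
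increasing ones form $F$, which is therefore torsion-free. Those that preserve
the cyclic order form $T$. Let $D = A^* 0^{\omega}$ be the set of least points
of cones. Then $T$ is transitive on $D$, and $F$ is the stabilizer of
$0^{\omega}$ in $T$. Base-$k$ expansion maps $X$ onto the circle
${\mathbb R}/{\mathbb Z}$, and identifies $D$ with a dense subset. There $T$
acts by piecewise linear homeomorphisms whose slopes are powers of $k$.

A subgroup $S$ is a complement iff $S \cap F = \{{\bf 1}\}$ and $G = SF$; the
latter is equivalent to $G = FS$. If $S$ is a complement in $G$ then $S \cap T$
is a complement in $T$, and every subgroup strictly containing $S$ meets $F$
non-trivially. The complements in $T$ are the subgroups that are simply
transitive on $D$.

\bigskip

\noindent {\bf Overview:}
Part 1 (Sections 2 and 3) constructs and classifies the torsion complements.
Part 2 (Sections 4, 5 and 6) is independent of Part 1. It reduces Theorem
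\ref{mainB} to the existence of a certain rewriting system on tree-shaped
circuits, and then constructs that system.


\section{The subgroups $S_{\mathcal T}$ and $Z_{\mathcal T}$}

A {\em frame} of {\em degree} $n$ on an interval is a partition into intervals
$I_0 < \ldots < I_{n-1}$, called {\em cells}, together with increasing prefix
maps $e_i: I_0 \to I_i$, where $e_0$ is the identity. A frame $\mathcal E$ on
$X$ determines a symmetric group ${\mathfrak S}_{\mathcal E} \subset G$, in
which a permutation $\sigma$ acts on $I_i$ as $e_{\sigma(i)} e_i^{-1}$. The
subgroup ${\mathbb Z}_{\mathcal E} = {\mathfrak S}_{\mathcal E} \cap T$ is
generated by the cycle $i \mapsto i+1$.

If $h_0, \ldots, h_{m-1}$ are the maps of a frame on $I_0$, then the maps
$e_i h_j$ define a frame ${\mathcal E}'$ of degree $nm$ on $X$, called a
{\em refinement} of $\mathcal E$. In that case
${\mathfrak S}_{\mathcal E} \subset {\mathfrak S}_{{\mathcal E}'}$ is a diagonal
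embedding of the kind described in the Introduction.

\begin{lem} \label{frames}
The map ${\mathcal E} \mapsto {\mathbb Z}_{\mathcal E}$ is a bijection from the
frames on $X$ to the finite subgroups of $T$. Refinement corresponds to
inclusion.
\end{lem}
{\bf Proof.} A subgroup $C \subset T$ of finite order $n$ meets $F$ trivially,
so the orbit of $0^{\omega}$ has $n$ points $d_0 < \ldots < d_{n-1}$. The element
$r \in C$ with $r(d_0) = d_1$ preserves the cyclic order, hence
$r(d_i) = d_{i+1}$ (indices modulo $n$), and $r$ generates $C$. The only frame
with group $C$ is the one whose cells have least points $d_i$ and whose maps are
the restrictions of the $r^i$ to $I_0$. If $C$ has index $m$ in a finite group
$C'$, with corresponding generator $r'$, then $r = (r')^m$. The equation
$(r')^{im+j} = r^i (r')^j$ shows that the frame of $C'$ refines that of $C$. The
converse is immediate. \ \ \ $\Box$

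\begin{defn} \label{tower}
A {\em tower} is a sequence ${\mathcal T} = ({\mathcal E}_j)_{j \geq 0}$ of
frames on $X$, each refining the previous one, such that every point of $D$ is
the least point of a cell of some ${\mathcal E}_j$. Its {\em degree} is the least
common multiple of the degrees of its frames. We put
$S_{\mathcal T} = \bigcup_j {\mathfrak S}_{{\mathcal E}_j}$ and
$Z_{\mathcal T} = \bigcup_j {\mathbb Z}_{{\mathcal E}_j} = S_{\mathcal T} \cap T$.
\end{defn}
If $\mathcal T$ has degree $\xi$ then $S_{\mathcal T} \cong {\mathfrak S}_{\xi}$,
and $Z_{\mathcal T}$ is isomorphic to the group of elements of
${\mathbb Q}/{\mathbb Z}$ whose order divides $\xi$. The next proof is Birget's
factorization argument, with cells in place of cones.

\begin{pro} \label{tower_compl}
For every tower, $S_{\mathcal T}$ is a complement of $F$ in $G$, and
$Z_{\mathcal T}$ is a complement of $F$ in $T$.
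\end{pro}
{\bf Proof.} The torsion group $S_{\mathcal T}$ meets $F$ trivially. Let
$g \in G$. For large $j$, each cell of ${\mathcal E}_j$ lies in a cone on which
$g$ is a single substitution, so $g$ maps it increasingly onto an interval. Let
$\sigma \in {\mathfrak S}_{{\mathcal E}_j}$ put the cells in the same order as
$g$ does. Then $g \sigma^{-1}$ is increasing, so $g \in F S_{\mathcal T}$.
 \ \ \ $\Box$

\begin{pro} \label{degrees}
The degrees of towers are the infinite Steinitz numbers coprime to $k-1$. The
towers of any one such degree yield $2^{\aleph_0}$ different groups
$Z_{\mathcal T}$.
\end{pro}
{\bf Proof.} A frame of degree $n$ on $X$ satisfies
$n \cdot {\rm wt}(I_0) \equiv 1$ modulo $k-1$, so both factors are units. The
degrees in a tower are unbounded since $D$ is infinite.

Conversely, write an infinite $\xi$ coprime to $k-1$ as the least common
multiple of $1 = n_0 \,|\, n_1 \,|\, \ldots$, with $n_{j+1}/n_j \geq k$.
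Enumerate $D$. Suppose that ${\mathcal E}_j$, of degree $n_j$, has been
constructed, and that the $j$th point $d$ of $D$ lies in the cell $I_i$. Cut
$I_0$ into two intervals $U < U'$, one of which has least point $e_i^{-1}(d)$.
Let $m = n_{j+1}/n_j$, and let $a$ be the unit ${\rm wt}(I_0)/m$. Choose
$1 \leq m_1 \leq k-1$ with $m_1 a \equiv {\rm wt}(U)$; then
$(m - m_1) a \equiv {\rm wt}(U')$. By subdividing into many cones and
regrouping, we cut $U$ into $m_1$ intervals of weight $a$, and $U'$ into
$m - m_1$ such intervals. Any choice of increasing prefix maps now gives a frame
on $I_0$. In the resulting refinement ${\mathcal E}_{j+1}$, the point $d$ is
the least point of a cell. So we obtain a tower of degree $\xi$.

At each step there are at least two choices, since every interval has a
non-identity increasing prefix map onto itself. The locally cyclic group
$Z_{\mathcal T}$ has only one subgroup of order $n_j$, so by Lemma \ref{frames}
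it determines all the choices. \ \ \ $\Box$


\section{Classification of the torsion complements}

We say that $g \in G$ {\em shrinks} the cone $pX$ iff for some non-empty word $q$
we have $g(px) = pqx$ for all $x \in X$. The following is a version of R\"over's
theorem \cite{Rov} that torsion subgroups of $G$ are locally finite.

\begin{lem} \label{locfin}
If no element of a subgroup $H \subset G$ shrinks a cone, then $H$ is locally
finite.
\end{lem}
{\bf Proof.} We may assume that $H$ has a finite generating set, closed under
inversion, whose substitutions use words of length $\leq \ell$, with
$\ell \geq 1$. If $h \in H$ acts near $x$ as $py \mapsto qy$, put
$c(h,x) = |q| - |p|$. Write $h = g_N \ldots g_1$ in the generators, and put
$x_t = g_t \ldots g_1(x)$ and $c_t = c(g_t \ldots g_1, x)$. Then
$|c_{t+1} - c_t| \leq \ell$. Moreover, if $c_s \geq c_t - b$ for
$t \leq s \leq t'$, then $g_{t'} \ldots g_{t+1}$ is a single substitution on the
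cone of depth $\ell + b$ around $x_t$. Indeed, the successive images of that cone
are cones of depth $\geq \ell$.

Let $B = \ell k^{\ell}$ and suppose that $c_N > B$. For $0 \leq j \leq k^{\ell}$
let $t_j$ be the last $t$ with $c_t \leq j \ell$. These times are distinct, and
$c_s > c_{t_j}$ for $s > t_j$. For two of them, $t < t'$, the points $x_t$ and
$x_{t'}$ lie in the same cone of depth $\ell$. Then $g_{t'} \ldots g_{t+1}$
shrinks this cone, a contradiction. Using inverses too, we get
$|c(h,x)| \leq B$ for all $h$ and $x$. So each $h \in H$ is a single
substitution on every cone of depth $\ell + B$, with image of depth
$\leq \ell + 2B$. There are finitely many such maps. \ \ \ $\Box$

\begin{lem} \label{minimal}
A complement $Z$ of $F$ in $T$ has no non-empty proper closed invariant subset
in the circle.
\end{lem}
{\bf Proof.} Let $J$ be a component of the complement of such a set. Its
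stabilizer $Z_J$ is simply transitive on $D \cap J$. The one-sided slope at the
initial point of $J$ is a homomorphism $Z_J \to k^{\mathbb Z}$. It is injective,
since an element of its kernel fixes points of $D$. So $Z_J$ is cyclic. But an
orbit of an increasing homeomorphism of $J$ is a monotone sequence, and cannot
be the dense set $D \cap J$. \ \ \ $\Box$

\begin{thm} \label{classif}
For a complement $S$ of $F$ in $G$ (respectively in $T$), the following are
equivalent:

(a) $S$ is a torsion group;

(b) $S$ contains no free group of rank two;

(c) $S$ preserves a Borel probability measure on $X$;

(d) $S = S_{\mathcal T}$ (respectively $S = Z_{\mathcal T}$) for some tower
$\mathcal T$.

\noindent A complement in $G$ is the full stabilizer of any probability measure
that it preserves.
\end{thm}
{\bf Proof.} Clearly (d) implies (a), and (a) implies (b).

Any subgroup of $G$ satisfying (b) satisfies (c), as observed in \cite{HM}.
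Indeed, it is an increasing union of finitely generated groups. Each of these
preserves the uniform measure on a finite orbit, and a weak limit point of these
measures is invariant.

Assume (c), let $\mu$ be the measure, and let $G_{\mu}$ be its stabilizer in
$G$. By Lemma \ref{minimal}, applied to $Z = S \cap T$, the image of $\mu$ in the
circle has full support. Hence every cone has positive measure, and no element
of $G_{\mu}$ shrinks a cone. By Lemma \ref{locfin}, $G_{\mu}$ is locally finite.
So $Z$ is an increasing union of finite groups. Their frames (Lemma
\ref{frames}) form a tower $\mathcal T$, because $Z$ is transitive on $D$. Thus
$Z = Z_{\mathcal T}$, which settles the case of $T$.

The maps $e_i$ of these frames are restrictions of elements of $Z$, so they
preserve $\mu$. Hence $S_{\mathcal T} \subset G_{\mu}$. Since $G_{\mu}$ meets $F$
trivially, it cannot strictly contain a complement of $F$ in $G$. Therefore, in
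the case of $G$, we get $S = G_{\mu} = S_{\mathcal T}$. \ \ \ $\Box$

\medskip

\noindent {\bf Proof of Theorem \ref{mainA}.} Part (1) follows from Theorem
\ref{classif} and Proposition \ref{tower_compl}. Part (2) then follows from
Proposition \ref{degrees}, since a subgroup of the countable group $G$ has
countably many conjugates. For (3), let $H$ contain a complement $S$ but no free
group of rank two. Then $H$ preserves a probability measure $\mu$, so
$H \subset G_{\mu} = S$. \ \ \ $\Box$

\medskip

For example, ${\it lp}G_{k,1}$ is a maximal amenable subgroup of $G$. For $k=2$,
every infinite subgroup of ${\mathbb Q}/{\mathbb Z}$ is isomorphic to a
complement of $F$ in $T$.


\section{Ordered circuits, and complements of $F$}

We turn to Theorem \ref{mainB}. The plan is to put a second, tree-like structure
on $X$, whose symmetries can reorder $X$ in every possible way, and in only one
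way each.

Consider a countable set of {\em gates}, each having finitely many named
{\em ports}, which are either inputs or outputs. A {\em circuit} $w$ is a finite
sequence of gates (repetitions allowed), together with {\em wires}. Each wire
joins an output to an input, no port lies on two wires, and the underlying
undirected multigraph is a forest. The order of the sequence is part of the
data, and need not be related to the wiring. We write $|w|$ for the number of
gates. A port on no wire is {\em free}. A circuit is {\em closed} iff it is
connected and has no free port. A {\em factor} consists of consecutive gates and
all the wires between them.

A {\em rule} $a \to w$ consists of a gate $a$, a connected circuit $w$ with
$|w| \geq 2$, and an identification of the inputs and outputs of $a$ with the
free inputs and outputs of $w$. A {\em system} is a set of rules, at most one for
each gate. An {\em expansion} of a circuit is obtained by substituting, finitely
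many times, the right side of a rule for a gate, in the place of that gate.

\bigskip

\noindent {\bf The Cantor set of a circuit}

Define $r(a) \in \{1, \ldots, k-1\}$ by
$r(a) \equiv 1 - (\mbox{number of inputs of } a)$ modulo $k-1$. Let $X_w$ be the
ordered disjoint union of copies of $X$, called {\em pieces}, with $r(a)$ pieces
for each gate $a$ of $w$. A connected circuit $w$ has $|w|-1$ wires, so its
number of pieces is congruent to $1 - (\mbox{number of free inputs})$. Hence for
a rule $a \to w$ we can identify $X_a$ with $X_w$ as follows. We repeatedly split
the {\em last} piece into its $k$ subcones until the number of pieces is that of
$w$, and then we match the pieces in order.

The gates of the expansions of $w$ thereby become intervals of $X_w$, called
{\em nodes}. Under inclusion they form a forest of rooted trees, and any two
expansions of $w$ have a common expansion.

If an expansion of $w$ and an expansion of $w'$ are the same circuit, we obtain
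an increasing bijection $X_w \to X_{w'}$, called an {\em isomorphism}. It also
matches the free ports of $w$ and $w'$. Isomorphisms can be inverted and
composed. An {\em arc} of $w$ is a factor of an expansion of $w$; we view it both
as an interval of $X_w$ and as a circuit up to isomorphism. An {\em occurrence}
of a circuit $t$ in $w$ is an isomorphism from $t$ to an arc of $w$. Given an
occurrence, we can replace $w$ by an isomorphic circuit in which that arc is the
factor $t$ itself. Words such as ``meets'' and ``contains'' refer to intervals.
A system is {\em rigid} iff every isomorphism from a circuit to itself is the
identity.

\begin{pro} \label{criterion}
Suppose that a system has the following properties.

(i) It is rigid.

(ii) Closed circuits exist, and any two of them are isomorphic.

(iii) Every gate has a rule. There is a gate $L$ without inputs, whose rule
begins with $L$, and which is reached from any gate by repeatedly passing to the
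first gate of the rule.

\noindent Then $F$ has a torsion-free complement in $G$.
\end{pro}
{\bf Proof.} Fix a closed circuit $z$. Its number of pieces is $\equiv 1$ modulo
$k-1$, so we can identify the pieces, in order, with cones that partition $X$.

\smallskip

\noindent {\bf Claim.} {\it Every partition of $X$ into cones is refined by an
expansion of $z$.}

\smallskip

\noindent Proof of the Claim: By K\"onig's lemma it suffices to show that an
infinite sequence of nodes, each a child of the previous one, shrinks to a point.
If it eventually takes only first children, then eventually its nodes are gates
$L$. Since $r(L) = 1$, these are strictly decreasing cones. Otherwise, fix a node
of the sequence, with pieces $C_1, \ldots, C_r$. Only last pieces are ever split.
So a later node that meets two or more of the $C_i$ has one of them as its first
piece, and this piece goes to its first child. Thus each passage to another child
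lowers the number of $C_i$ that are met, until a node lies in a single $C_i$.
Repeating this, we again find a strictly decreasing sequence of cones, each
containing a node of the sequence. This proves the Claim.

\smallskip

Take two expansions of $z$, and a bijection between their gates that preserves
the names of the gates and the wires (with their ports), but not necessarily the
order. Matching the pieces of corresponding gates defines an element of $G$. Let
$S$ be the set of all these elements. Such a bijection can be refined by
expanding corresponding gates, so $S$ is a group. An increasing element of $S$ is
an isomorphism $z \to z$. Hence $S \cap F = \{{\bf 1}\}$ by (i).

Let $g \in G$. By the Claim there is an expansion $w$ of $z$ such that $g$ maps
each gate of $w$ increasingly onto an interval. List the gates of $w$ in the
order of these intervals, keeping the wires. This gives a closed circuit $w'$
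and a bijection $\theta: X \to X_{w'}$, such that $g \theta^{-1}$ is increasing.
By (ii) there is an isomorphism $\iota: X_{w'} \to X_z$. Every expansion of $w'$
is a reordering of an expansion of $w$, so $s = \iota \theta \in S$. As $g s^{-1}$
is increasing, $G = FS$.

Finally, let $s \in S$ have finite order. Call a node {\em stable} iff every
power of $s$ maps it, by matching pieces, onto a node with the same name. All but
finitely many nodes are stable, children of stable nodes are stable, and $s$
permutes the stable nodes. So the maximal stable nodes form an expansion $w$ of
$z$ whose gates are permuted by $s$. The wires of $w$ are preserved, as one sees
in a finer expansion that defines $s$. Thus $s$ is an automorphism of a finite
tree. It cannot reverse a wire, so it fixes a gate. Since ports are named, it
also fixes the neighbors of any fixed gate. Hence $s = {\bf 1}$. \ \ \ $\Box$


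\section{An initial system}

We use the following gates. The gate $L$ has one output and $R$ has one input,
and they have no other port. Every other gate has a {\em main} input, a
{\em main} output, and possibly {\em side} ports:

\smallskip

$\bullet$ $u_j, v_j$ ($j \geq 0$) and $y_j, y'_j$ ($j \geq 1$) have no side port;

$\bullet$ $Q_j$ has one side input, and $Q'_j$ has one side output ($j \geq 1$);

$\bullet$ $K_m$ and $K'_m$ have $m$ side inputs and $m$ side outputs
($m \geq 0$).

\smallskip

\noindent We abbreviate $u_0, v_0, K_0, K'_0$ to $u, v, K, K'$. In formulas,
juxtaposed gates are wired in series through their main ports. The exception is
that a bracketed term is wired to a side port of the adjacent gate $Q_j$, $Q'_j$,
$K_m$ or $K'_m$. The system $\Sigma_0$ has the following rules, for $j \geq 1$
and $m \geq 0$:
\[
\begin{array}{rclcrcl}
L & \to & L \, u, & \qquad & R & \to & v \, R, \\
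u_{j-1} & \to & [L] \, Q_j \, u_j \, K, & &
   v_{j-1} & \to & K' \, v_j \, Q'_j \, [R], \\
Q_j & \to & [u] \, Q_j \, y_j, & & Q'_j & \to & y'_j \, Q'_j \, [v], \\
K_m & \to & [L] \, K_{m+1} \, [R], & & K'_m & \to & [L] \, K'_{m+1} \, [R].
\end{array}
\]
The main ports of a left side are the two ends of the series on the right side.
In the third row, the old side port becomes the free port of the bracketed gate.
In the last row, the old side ports are kept, and $L, R$ use the two new ones.
The gates $y_j, y'_j$ have no rules yet. The system has a {\em mirror symmetry},
which reverses the order and the wires and exchanges the two columns.

The purpose of $Q_j$ is to absorb $y_j$. The circuits $[L] Q_j y_j$ and $[L] Q_j$
have the common expansion $[Lu] Q_j y_j$. With the mirror image, this gives
\begin{equation} \label{absorb}
[L] \, Q_j \, y_j \ \cong \ [L] \, Q_j, \qquad
y'_j \, Q'_j \, [R] \ \cong \ Q'_j \, [R].
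\end{equation}
Put $\lambda_j = u_j K^j$ and $\rho_j = (K')^j v_j$, as well as
$\pi_j = [L] Q_1 \ldots [L] Q_j$ and $\pi'_j = Q'_j [R] \ldots Q'_1 [R]$. Then
$u$ expands to $\pi_j \lambda_j$, and $v$ expands to $\rho_j \pi'_j$. So
$L$ expands to $L \pi_j \lambda_j u^n$, and $R$ to $v^n \rho_j \pi'_j R$, for
every $n$.

\bigskip

\noindent {\bf Cores and flanks}

A {\em core} is a connected circuit $c$ with at most one free input and at most
one free output, together with an {\em index} $j \geq 0$. We define
\[ c\fl{n} \ = \ \lambda_j u^n \ c \ v^n \rho_j . \]
Here the {\em left flank} $\lambda_j u^n$ is wired to the free input of $c$, and
is omitted if there is none. The same goes for the {\em right flank}
$v^n \rho_j$ and the free output. We use this convention also in the notation
$u^r c \, v^r$. The {\em closures} of $c$ are those of $c$, $Lc$, $cR$, $LcR$ that
make sense, with the same index. One of them, denoted $\bar c$, is closed.

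Now fix a system containing $\Sigma_0$. The expansions above give a
{\em standard} occurrence of $c\fl{n}$ in $\hat c\fl{n}$ for every closure
$\hat c$, and in particular in $\bar c$. They also give a standard occurrence of
$c\fl{m}$ in $c\fl{n}$ for $m < n$. Composites of standard occurrences are
standard. An occurrence of $c\fl{n}$ is {\em maximal} iff it does not extend,
along the standard occurrence, to an occurrence of $\hat c\fl{n}$ for a closure
$\hat c \neq c$. Every occurrence extends to a maximal one, for some closure.

\begin{defn}
A circuit $t$ is {\em safe} iff for every core $d$ and all sufficiently large $n$
the following holds: in any circuit, an occurrence of $t$ that meets a maximal
occurrence of $d\fl{n}$ is contained in it. The system is {\em good} iff:

{\rm (G1)} it is rigid;

{\rm (G2)} for every non-closed core $d$ and every circuit $w$, there is no
maximal occurrence of $d\fl{n}$ in $w$ once $n$ is sufficiently large;

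{\rm (G3)} for every core $c$, the circuit $c\fl{m}$ is safe for all sufficiently
large $m$.
\end{defn}
If $d^* \cong u^r d \, v^r$ then $d^*\fl{n} \cong d\fl{n+r}$, compatibly with
closures. So in checking (G2) and (G3) we may replace a core $d$ by such a $d^*$.

\begin{pro} \label{base}
The system $\Sigma_0$ is good.
\end{pro}
{\bf Proof.} A {\em pattern} is the right side of a rule, or one of the two left
sides in (\ref{absorb}). A {\em contraction} replaces a factor that is a pattern
by the other side. It shortens the circuit, and it comes with an isomorphism.

No pattern is an initial factor of another. The only gates that occur both first
in a pattern and later in a pattern are $u$ and $v$. So the only overlaps of
patterns are $[Lu] Q_j y_j$ and its mirror image. The two contractions of
$[Lu] Q_j y_j$ yield $[L] Q_j y_j$ and $[L] Q_j$. The former contracts to the
latter, and the isomorphisms agree by the definition of (\ref{absorb}). We apply
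Newman's lemma to circuits equipped with an isomorphism from a given circuit $w$.
It shows that $w$ contracts to a unique irreducible circuit, its {\em normal
form}, by a unique isomorphism. Every expansion can be undone by contractions.
Hence isomorphic circuits have the same normal form, and (G1) holds.

Given a core $d$, replace it by the normal form of $u^r d \, v^r$ with
$r > |d|$. A contraction that involves one of the added gates deletes that gate
and one of the gates $y_i$, $y'_i$ of $d$. So the new core, again called $d$,
begins with an added $u$ if it has a left flank, and ends with an added $v$ if it
has a right flank. Hence all the circuits $\lambda_j u^n d \, v^n \rho_{j'}$ are
irreducible.

\smallskip

\noindent {\bf Claim.} {\it If an occurrence of a circuit $t$ contains a whole
flank of a maximal occurrence $J$ of $d\fl{n}$, then $n \leq |t|$.}

\smallskip

\noindent Proof of the Claim: By symmetry, assume that it is the left flank.
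There are two cases.

(a) The occurrence of $t$ contains $J$. Then $t$ is isomorphic to a circuit with
the irreducible factor $f = d\fl{n}$.

(b) It ends inside $J$. Then $t$ is isomorphic to a circuit that ends with a
factor $f = \lambda_j u^n N$, where $N$ is the normal form of an initial arc of
$d \, v^n \rho_j$, or is empty. This $f$ is irreducible too. Otherwise $N$ would
begin with some $Q_i y_i$. No pattern begins with $Q_i$, so the normal form of
$d \, v^n \rho_j$ would begin with $Q_i$; but it begins with $u$.

Now contract to the normal form of $t$, and consider a pattern that meets $f$
without lying in $f$. In case (a), being connected, it has a wire at a free port
of $f$. In case (b) it contains the first gate of $f$ in a non-initial position.
Either way it is $[L] Q_j u_j K$ or $Lu$, using the first gate of $f$, or else (in
case (a)) the mirror image of one of these, using the last gate of $f$.
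Contracting $[L] Q_j u_j K$ turns $\lambda_j$ into $\lambda_{j-1}$. This leaves an
irreducible factor of the same form, and we continue with it. The pattern $Lu$
cannot arise, since $J$ would then extend to an occurrence of $(Ld)\fl{n}$. The
same applies at the right end. So the gates of $u^n$ survive in the normal form
of $t$, which has at most $|t|$ gates. This proves the Claim.

\smallskip

Taking $t = w$ we get (G2). For (G3), let $I$ be an occurrence of $t = c\fl{m}$,
and let $J$ be a maximal occurrence of $d\fl{n}$, with $n$ large. Suppose that $I$
meets $J$ but is not contained in it. Since $t$ is connected, a wire of $I$ ends
at a free port of $J$, say at the free input. So $I$ meets the first gate of $J$.
By the Claim, $I$ contains no whole flank of $J$. This leaves two possibilities.

The first is that $I$ starts inside the first gate of $J$ and ends after $J$, and
that $J$ has no right flank. Then $I$ contains $u^n d$, which is $d\fl{n-1}$ for
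the index $0$. By (G2) this occurrence extends, within $I$, to the closed circuit
$Ld$. A closed arc contains every connected arc that it meets. So $I$ contains
$J$, contrary to the Claim.

The second is that $I$ ends inside the left flank. Take an expansion in which $I$
and the flank are factors. The directed path from the free input of the flank to
its free output passes only through gates of the forms $u_i, Q_i, y_i, K_i$. It
starts in $I$, and continues by a wire into $d$, which is outside $I$. So one of
these gates carries a free output of $I$. But in any expansion of $c\fl{m}$, a
free output lies on a gate of the form $v_i$ or $Q'_i$. This contradiction shows
that $c\fl{m}$ is safe. \ \ \ $\Box$


\section{A torsion-free complement}

We now make the closed circuits isomorphic, two at a time, by giving rules to the
gates $y_i$ and $y'_i$. The {\em level} of $u_j, v_j, Q_j, Q'_j, y_j, y'_j$ is
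$j$. All other gates have level $0$.

\begin{pro} \label{step}
Let $i \geq 1$. Let $\Sigma$ be a good system consisting of $\Sigma_0$ and of
rules for the gates $y_j, y'_j$ with $j < i$, these rules involving only levels
$< i$. Let $c, c'$ be cores of index $i$, each with two flanks, whose gates have
levels $< i$. Suppose that $\bar c$ and $\bar c'$ are not isomorphic. Then for
sufficiently large $n$ the system
\[ \Sigma^+ \ = \ \Sigma \ \cup \ \{ \, y_i \to c\fl{n}, \ \
   y'_i \to c'\fl{n} \, \} \]
is good, and $\bar c \cong \bar c'$ in $\Sigma^+$.
\end{pro}
{\bf Proof.} The last assertion holds for every $n$. In $\Sigma^+$, by
(\ref{absorb}),
\[ \bar c \ \cong \ L \pi_i \, c\fl{n} \, \pi'_i R \ \cong \
   L \pi_i \, y_i \, \pi'_i R \ \cong \ L \pi_i \pi'_i R \ \cong \
   L \pi_i \, y'_i \, \pi'_i R \ \cong \ \bar c' . \]
In the rest of the proof all terms refer to $\Sigma$, unless $\Sigma^+$ is
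mentioned.

Let $a, b \in \{c, c'\}$. By (G2), for large $p$ every occurrence of $a\fl{p}$ in
$\bar b$ extends to an occurrence of $\bar a$. The latter is an isomorphism onto
$\bar b$, as both circuits are closed. Using (G1) and (G3), we can therefore fix
$m \geq 1$ such that for all $p \geq m$ the circuits $c\fl{p}$, $c'\fl{p}$ are
safe, and
\begin{equation} \label{unique}
\mbox{if $a\fl{p}$ occurs in $\bar b$, then $a = b$ and the occurrence is
standard.}
\end{equation}
Take $n > m$ large enough for the safety of $c\fl{m}$ and $c'\fl{m}$ to apply to
$d\fl{n}$, for every closure $d$ of $c$ or $c'$. An occurrence of $c\fl{n}$ or of
$c'\fl{n}$ will be called a {\em block}.

\medskip

\noindent {\bf Claim 1.} {\it Two blocks that meet are the same occurrence of the
same circuit. Every circuit contains only finitely many blocks.}

\smallskip

\noindent Proof of Claim 1: Let $\varphi$ and $\psi$ be occurrences of $a\fl{n}$
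and $b\fl{n}$ whose images $I$ and $J$ meet. Let $J_0 \subset J$ be the image of
the standard copy of $b\fl{m}$.

Suppose that $I$ misses $J_0$. We may assume that $J$ is the factor $b\fl{n}$.
Change the ambient circuit by inserting $u^r$ just before $b$ and $v^r$ just after
it, spliced into the two wires that join $b$ to its flanks. This takes place
inside $J_0$. So $I$ remains an occurrence of $a\fl{n}$, and it now meets an
occurrence of $b\fl{n+r}$. Since $a\fl{n}$ is safe, for large $r$ a maximal
extension of that occurrence contains $I$. We obtain an occurrence of $a\fl{n}$ in
$\bar b$ that misses $b$, contrary to (\ref{unique}).

So $I$ meets $J_0$. By the choice of $n$, a maximal extension of $\varphi$
contains $J_0$, which gives an occurrence of $b\fl{m}$ in $\bar a$. By
(\ref{unique}), $a = b$, and $\varphi = \psi$ on $a\fl{m}$. Let $P$ be the initial
arc of $a\fl{n}$ that ends where $a\fl{m}$ ends. The intervals $\varphi(P)$ and
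$\psi(P)$ have the same right end, so we may assume
$\varphi(P) \subset \psi(P)$. The only wire that leaves $P$ starts in $a\fl{m}$.
Hence the map equal to $\psi^{-1} \varphi$ on $P$, and to the identity elsewhere,
is an occurrence of $a\fl{n}$ in itself. By (\ref{unique}) it is the identity, so
$\varphi = \psi$ on $P$. The same argument at the other end gives
$\varphi = \psi$.

Every gate appears in an expansion of $L$. So a block inside a single gate would
give a block inside the first gate of $\bar c$, contrary to (\ref{unique}). Thus
each block of $w$ straddles a boundary between consecutive gates of $w$. Since
blocks are disjoint, there are fewer than $|w|$ of them. This proves Claim 1.

\medskip

A {\em reduction} replaces a block $c\fl{n}$ by $y_i$, or a block $c'\fl{n}$ by
$y'_i$. It is an operation on circuits up to isomorphism, and it comes with a
$\Sigma^+$-isomorphism. A circuit without blocks is {\em reduced}.

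\medskip

\noindent {\bf Claim 2.} {\it There is no infinite sequence of reductions.}

\smallskip

\noindent Proof of Claim 2: Call the gates $u_i$ and $Q_{i+1}$ {\em markers}. A
{\em chain} is a directed path, through main ports, that consists of a gate $Q_i$,
then zero or more gates $y_i$, then a marker. (The order of the circuit plays no
role here.) Let $\delta(w)$ be the number of markers of $w$ that do not end a
chain. Let $\delta'(w)$ be the mirror image of this count, and let $\nu(w)$ be the
number of blocks.

Only four rules of $\Sigma$ involve $Q_i$, $y_i$ or a marker. The rule for
$u_{i-1}$ creates a complete chain. The rule for $Q_i$ inserts a gate $y_i$ after
$Q_i$. The rules for $u_i$ and $Q_{i+1}$ replace a marker by a marker with the
same main input. Hence $\delta$ is invariant under isomorphism. Also, $c\fl{n}$
and $c'\fl{n}$ contain neither $Q_i$ nor $y_i$, so in any of their expansions every
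$y_i$ lies on a chain.

Consider a reduction, with the block written as a factor. The free output of the
block lies on $v_i$ or $Q'_{i+1}$. So a chain that ends outside the block does not
meet the block, and it survives. Thus $\delta$ does not increase, and likewise
$\delta'$ does not. If the new gate lies in no block, then $\nu$ decreases.
Suppose that it does lie in a block; by symmetry, say that it is $y_i$. Then,
after expanding other gates, it lies on a chain. Before the reduction, the marker
at the end of that chain did not end a chain, because walking back from it through
gates $y_i$ led to the free output of the block. So $\delta$ decreases. In all
cases $(\delta + \delta', \, \nu)$ decreases lexicographically. This proves
Claim 2.

\medskip

\noindent {\bf Claim 3.} {\it A $\Sigma^+$-isomorphism between reduced circuits is
a $\Sigma$-isomorphism.}

\smallskip

\noindent Proof of Claim 3: Let $w$ be a common $\Sigma^+$-expansion that defines
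the given isomorphism. Consider circuits equipped with a $\Sigma^+$-isomorphism
from $w$, up to $\Sigma$-isomorphism. On these, reduction terminates by Claim 2,
and two different reductions commute by Claim 1. Undoing the expansions shows that
both reduced circuits are normal forms of $w$. By Newman's lemma the two normal
forms coincide. This proves Claim 3.

\medskip

Every circuit is $\Sigma^+$-isomorphic to a reduced one, so Claim 3 gives (G1) for
$\Sigma^+$.

For (G2) and (G3) it suffices to consider {\em reduced cores}, i.e., cores $d$ for
which all $d\fl{p}$ are reduced. Indeed, if $d\fl{r-1}$ contains a block then so
does $u^r d \, v^r$, and we replace $d$ by a reduction of the latter. This is a
reduction of $\bar d$, so by Claim 2 the process stops.

\medskip

\noindent {\bf Claim 4.} {\it Let $d$ be a reduced core, and let $p$ be
sufficiently large, depending on $d$. Let $J$ be a maximal occurrence of $d\fl{p}$
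in the sense of $\Sigma^+$, whose image is a $\Sigma$-arc. If $J$ contains no
block, then it is a maximal occurrence in the sense of $\Sigma$. In any case,
every block that meets $J$ is contained in $J$.}

\smallskip

\noindent Proof of Claim 4: The first statement follows from Claim 3, since an
extension in $\Sigma$ is also an extension in $\Sigma^+$. For the second, suppose
that a block $B$ meets $J$ and is not contained in it. Reduce blocks inside $J$ as
long as possible. By Claim 1 these blocks are disjoint from $B$, so $B$ remains a
block. At the end, $J$ is a maximal occurrence in the sense of $\Sigma$. For large
$p$ this contradicts the safety of $c\fl{n}$ or $c'\fl{n}$. This proves Claim 4.

\medskip

It follows that such a $J$ remains a $\Sigma$-arc under every reduction of the
ambient circuit.

We prove (G2) for $\Sigma^+$. We may assume that $w$ and $d$ are reduced. A
maximal $\Sigma^+$-occurrence $J$ of $d\fl{p}$ in $w$ is a factor of a
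$\Sigma^+$-expansion of $w$. That expansion returns to $w$ by reductions and
$\Sigma$-isomorphisms. So for large $p$, $J$ is a $\Sigma$-arc of $w$, and by
Claim 4 it is a maximal occurrence in the sense of $\Sigma$. This is excluded by
(G2) for $\Sigma$.

We prove (G3) for $\Sigma^+$. Every occurrence extends to a maximal one, and a
core has finitely many closures. So it suffices to consider maximal
$\Sigma^+$-occurrences $I$ of $e\fl{q}$ and $J$ of $d\fl{p}$ that meet, where $e$
and $d$ are reduced cores. Take $q$ so large that Claim 4 applies to $e\fl{q}$ and
that $e\fl{q}$ is safe in $\Sigma$; this does not depend on $d$. Then take $p$
large. Expand the ambient circuit until $I$ and $J$ are factors, and reduce it
completely. By Claim 4, both $I$ and $J$ are now maximal occurrences in the sense
of $\Sigma$. Hence $I \subset J$. \ \ \ $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{mainB}.} Let $z = LKR$. List the connected
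circuits with exactly one free input and one free output as $c_1, c_2, \ldots$, so
that each appears infinitely often. Starting from Proposition \ref{base}, we define
good systems $\Sigma_0 \subset \Sigma_1 \subset \ldots$ \ The system $\Sigma_i$ is
obtained from $\Sigma_{i-1}$ by Proposition \ref{step}, with $c = K$ and with $c'$
chosen as follows.

If the gates of $c_i$ have levels $< i$, and $L c_i R$ is not isomorphic to $z$ in
$\Sigma_{i-1}$, take $c' = c_i$. Otherwise take $c' = u^r v^r u^r v^r$ with $r$
large. Then too $L c' R$ is not isomorphic to $z$. For if it were, $z$ would
contain two disjoint occurrences of $u^r v^r$, which is $(uv)\fl{r-2}$ for the
index $0$. By (G2) they would extend to two different isomorphisms $LuvR \to z$,
contrary to (G1).

We check that $\Sigma_{\infty} = \bigcup_i \Sigma_i$ satisfies the hypotheses of
Proposition \ref{criterion}. An isomorphism uses finitely many rules, so (i) holds.
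Every gate now has a rule, and the rules for $y_i$ and $y'_i$ begin with $u_i$ and
end with $v_i$. Inspection of the rules shows that passing to first gates always
leads to $L$, and that passing to last gates always leads to $R$. This gives (iii).
It also shows that every closed circuit has an expansion that equals $L c_i R$ for
infinitely many $i$. Once $i$ exceeds the levels of its gates, this expansion is
isomorphic to $z$ in $\Sigma_i$. So (ii) holds.

Hence $F$ has a torsion-free complement $S$ in $G$, and $S \cap T$ is a
torsion-free complement in $T$. \ \ \ $\Box$

\bigskip

\noindent {\bf Questions left open:} \ We have not classified the complements that
contain free groups. Can a complement of $F$ in $G$ be finitely generated? Can it
be both torsion-free and simple? Which complements in $T$ are of the form
$S \cap T$ for a complement $S$ in $G$?


\end{document}
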